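\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,slashed,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\sph}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ac}{\mathbf{a}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the quantitative Llarull theorem]{A short proof of the sharp quantitative Llarull theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Scalar curvature, bottom spectrum, area-decreasing maps, Dirac operators}

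\begin{abstract}
We give a short proof of D.~Liu's sharp inequality between scalar curvature and bottom spectrum on complete noncompact spin manifolds with an area-decreasing map to the sphere. The proof covers all dimensions, and it includes the strict inequality when the bottom spectrum vanishes. Its only input from index theory is the Atiyah--Singer theorem on closed even-dimensional manifolds. We also give short derivations of the sharpness of the constant and of the version with mean-convex boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Twisted Dirac operators limit how large a spin manifold of positive scalar curvature can be~\cite{GL83}. Llarull~\cite{Ll98} found the optimal bound when size is measured by area-decreasing maps from a closed manifold to the unit sphere $\sph^m$. Answering a question of Gromov, Zhang~\cite{Zh20} (for even $m$) and Li--Su--Wang--Zhang~\cite{LSWZ} (for odd $m$) showed that on a complete noncompact manifold the corresponding hypotheses force the scalar curvature to be negative somewhere. D.~Liu~\cite{Liu26a} then determined how negative it must be. The purpose of this paper is to give a simpler proof of Liu's theorem.

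For a smooth map $\Phi$ from a Riemannian manifold $(M,g)$ to a unit sphere, let
\[
 \ac_\Phi(p):=\|\Lambda^2d_p\Phi\|
\]
be the operator norm of the induced map on $2$-vectors. We call $\Phi$ \emph{area-decreasing} if $\ac_\Phi\le1$, and \emph{locally constant at infinity} if $\supp(d\Phi)$ is compact. In the latter case, if the dimensions agree, $\deg\Phi$ is the signed number of preimages of any regular value. The \emph{bottom spectrum} $\lambda_1(M,g)$ is the largest $\lambda$ such that $\int_M|du|^2\ge\lambda\int_Mu^2$ for all $u\in C_c^\infty(M)$.

\begin{mthm}[Liu~\cite{Liu26a}]\label{thm:A}
Suppose that $(M,g)$ is a connected, complete, noncompact spin manifold of dimension $m\ge2$, and that $\Phi\colon M\to\sph^m$ is smooth, area-decreasing and locally constant at infinity. If $\deg\Phi\ne0$ and $\scal_g\ge m(m-1)$ on $\supp(d\Phi)$, then
\begin{enumerate}[label=\textup{(\arabic*)}]
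\item $\inf_M\scal_g<0$ when $\lambda_1(M,g)=0$;
\item $\inf_M\scal_g\le-\dfrac{4m}{m-1}\,\lambda_1(M,g)$ when $\lambda_1(M,g)>0$.
\end{enumerate}
\end{mthm}

The proof in~\cite{Liu26a} produces an $L^2$ solution of a Callias equation on $M$. It relies on Fredholm theory on noncompact manifolds, on the boundary value problems and index splitting theorem of Cecchini--Zeidler~\cite{CZ24}, and in odd dimensions on their spectral flow counterparts due to Shi~\cite{Shi}. It then needs an approximation argument to justify the integral estimates for this solution, and it ends with unique continuation. The related inequality in~\cite{Liu26b} rests on the same index theory. For part~(1) alone, \cite{Zh20} uses the relative index theorem, and \cite{LSWZ} uses $\eta$-invariants of a family of deformed operators.

We use none of these tools, and we do not assume part~(1). The reason is that no exact solution on $M$ is needed. It is enough to find \emph{compactly supported} twisted spinors with
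\begin{equation}\label{eq:goal}
 \int_M|Dv|^2<\varepsilon\int_K|v|^2,
\end{equation}
where the compact set $K$ is fixed and $\varepsilon$ is arbitrarily small. Such spinors exist under no curvature assumption at all. In even dimensions, we close up a large piece of $M$, solve a Dirac equation with mass $\varepsilon$ on the closed manifold, and cut off the solution with slope at most $\varepsilon$ (Lemma~\ref{lem:local}). The form of~\eqref{eq:goal} is stable under small compactly supported errors, so the odd-dimensional case follows by taking a slice of $M\times\R$. Curvature enters only afterwards, through the Lichnerowicz formula, and the Poincar\'e inequality finishes the proof.

The individual devices are known. The small mass term comes from Zhang~\cite{Zh20}, and we write it as in~\cite{CZ24}. Closing up by a double goes back to Gromov--Lawson~\cite{GL83} and is combined with a mass term in~\cite{LSWZ}, where the map is also made constant at infinity by moving it along curves. Lemma~\ref{lem:local} is close in spirit to Carron's relative index theorem~\cite{Car01}. Adding a long one-dimensional factor is Llarull's idea. B\"ar--Brendle--Hanke--Wang~\cite{BBHW} pass from such a product to a slice, and Wang--Xie~\cite{WX} control the resulting error by a Poincar\'e inequality. The constant $4m/(m-1)$ comes from the refined Kato inequality~\cite{CGH}, which Davaux~\cite{Dav03} applied to almost harmonic spinors; see also~\cite{HKKZ,WZ,BC}. Our contribution is to isolate the curvature-free statement~\eqref{eq:goal}, to prove it directly, and to deduce all of Theorem~\ref{thm:A} from it.

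We also give short proofs of two companion results of~\cite{Liu26a}. Neither is used for Theorem~\ref{thm:A}. The first says that the constant is optimal.

\begin{proposition}[Liu~\cite{Liu26a}]\label{prop:sharp}
In each dimension $m\ge2$, the hypotheses of Theorem~\ref{thm:A} are met by some $(M,g,\Phi)$ with $\deg\Phi=1$, $\inf_M\scal_g=-m(m-1)$ and $\lambda_1(M,g)=(m-1)^2/4$.
\end{proposition}

The second is the boundary theorem, from which the Geroch-type obstruction and the splitting theorem of~\cite{Liu26a} are derived there.

\begin{mthm}[Liu~\cite{Liu26a}]\label{thm:B}
In the setting of Theorem~\ref{thm:A}, allow $M$ to have a compact mean-convex boundary near which $\Phi$ is locally constant. Then $\inf_M\scal_g<0$.
\end{mthm}

\textbf{Notation.}
Manifolds have no boundary unless one is mentioned. Integrals are taken with the Riemannian measure. Clifford multiplication satisfies $c(\xi)^2=-|\xi|^2$. Mean-convex means nonnegative mean curvature, with the sign for which a Euclidean ball is mean-convex.

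\textbf{Plan of the paper.}
Section~\ref{sec:prelim} states the classical facts we use and proves two lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}. Sections~\ref{sec:sharp} and~\ref{sec:boundary} treat Proposition~\ref{prop:sharp} and Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Dirac operators}
Let $X$ be a Riemannian spin manifold with complex spinor bundle $\slashed S_X$. If $\dim X$ is odd, we take $\slashed S_X$ to be the sum of the two irreducible spinor bundles, which differ by the sign of Clifford multiplication. It is then the restriction of $\slashed S_{X\times\R}$ to any slice $X\times\{t\}$.

Let $n$ be even, and let $\Sigma=\Sigma^+\oplus\Sigma^-$ be the spinor bundle of $\sph^n$. For a smooth map $\Psi\colon X\to\sph^n$, put $S_\Psi:=\slashed S_X\otimes\Psi^*\Sigma$, and let $D=\sum_ic(e_i)\nabla_{e_i}$ be its Dirac operator. We use two classical facts.

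The first is the Lichnerowicz formula \cite[Theorem~II.8.17]{LM}:
\begin{equation}\label{eq:lich}
 D^2=\nabla^*\nabla+\frac{\scal}{4}
 +\sum_{i<j}c(e_i)c(e_j)\otimes R^\Sigma(d\Psi\,e_i,d\Psi\,e_j).
\end{equation}
For orthonormal $x,y$ on the unit sphere, $R^\Sigma(x,y)=\pm\frac12c(x)c(y)$. Hence, as in~\cite{Ll98}, each term of the last sum has operator norm at most $\frac12\ac_\Psi$.

The second is the Atiyah--Singer theorem \cite[Theorem~III.13.10]{LM}. If $X$ is closed of dimension $n$, and $S_\Psi$ carries the tensor product of the two gradings, then
\begin{equation}\label{eq:index}
 \ind D^+=\int_X\widehat A(X)\,\Psi^*(\ch\Sigma^+-\ch\Sigma^-)=\pm2\deg\Psi.
\end{equation}
The last equality holds because $\ch\Sigma^+-\ch\Sigma^-$ is, up to sign, the Euler class of $\sph^n$ \cite[Proposition~III.11.24]{LM}.

\subsection{Almost harmonic spinors}

\begin{lemma}\label{lem:local}
Let $X$ be a connected, complete, noncompact spin manifold of even dimension $n$. Let $\Psi\colon X\to\sph^n$ be a smooth map of nonzero degree which equals a constant $o$ outside a compact set $Z$, and let $K$ be a compact neighborhood of $Z$. Then for every $\varepsilon>0$ there is $v\in C_c^\infty(X,S_\Psi)$ with
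\[
 \int_X|Dv|^2<\varepsilon\int_K|v|^2.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\psi\colon X\to[0,1]$ with $\psi=0$ near $Z$ and $\psi=1$ outside $K$, and put $C:=\max|d\psi|$. Given $\varepsilon>0$, completeness provides $\chi\in C_c^\infty(X,[0,1])$ with $\chi=1$ near $K$ and $|d\chi|\le\varepsilon$. Thus
\begin{equation}\label{eq:slope}
 |d\chi|\le\varepsilon\psi.
\end{equation}
Let $N$ be the double of a compact smooth domain containing $\supp\chi$ in its interior. It is a closed spin manifold, and we give it any metric that agrees with that of $X$ near $\supp\chi$. Extend $\Psi$, $\psi$, $\chi$ over the second half of $N$ by the constants $o$, $1$, $0$. This changes neither $\deg\Psi$ nor $C$, and \eqref{eq:slope} still holds.

Let $\omega$ be the grading operator of $\slashed S_N$, and let $\tau$ be a unitary involution of the fiber $\Sigma_o$ exchanging $\Sigma_o^+$ and $\Sigma_o^-$. Over $N\setminus Z$, the endomorphism $\sigma:=\omega\otimes\tau$ is an odd, parallel, unitary involution of $S_\Psi$ which anticommutes with Clifford multiplication, and hence with $D$. The odd operator $D+\varepsilon\psi\sigma$ is defined on all of $N$ and has the same principal symbol as $D$. Its index is therefore nonzero by~\eqref{eq:index}, so there is a smooth section $w\not\equiv0$ with
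\[
 Dw=-\varepsilon\psi\sigma w.
\]
Applying $D$ again gives $D^2w=-\varepsilon c(d\psi)\sigma w-\varepsilon^2\psi^2w$. Pair this with $w$ and use $|Dw|=\varepsilon\psi|w|$ to obtain
\begin{equation}\label{eq:mass}
 2\varepsilon^2\int_N\psi^2|w|^2
 =-\varepsilon\int_N\langle c(d\psi)\sigma w,w\rangle
 \le C\varepsilon\int_K|w|^2.
\end{equation}
In particular $\int_K|w|^2>0$, since otherwise $w$ would vanish outside $K$ as well.

Now regard $v:=\chi w$ as a section over $X$. By~\eqref{eq:slope} we have $|Dv|\le|Dw|+|d\chi||w|\le2\varepsilon\psi|w|$. So \eqref{eq:mass} gives $\int_X|Dv|^2\le2C\varepsilon\int_K|v|^2$. Since $C$ does not depend on $\varepsilon$, the lemma follows.
\end{proof}

\subsection{A spectral estimate}

\begin{lemma}\label{lem:kato}
Let $(M,g)$ be a spin manifold of dimension $m$, let $F\colon M\to\sph^n$ be smooth with $n$ even, and let $\delta>0$. Put $\gamma_\delta:=\frac{4(m+\delta)}{m-1+\delta}$. Then every $v\in C_c^\infty(M,S_F)$ satisfies
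\[
 \int_M\Bigl(\gamma_\delta\bigl|d|v|\bigr|^2+\bigl(\scal_g-m(m-1)\ac_F\bigr)|v|^2\Bigr)
 \le4\Bigl(1+\frac1\delta\Bigr)\int_M|Dv|^2.
\]
\end{lemma}

\begin{proof}
The function $|v|$ is Lipschitz, and $d|v|=0$ almost everywhere on $\{v=0\}$. At a point where $v\ne0$, choose an orthonormal basis such that the gradient of $|v|$ is a multiple of $e_1$. Then $|d|v||\le|\nabla_{e_1}v|$. Since $c(e_1)\nabla_{e_1}v=Dv-\sum_{i\ge2}c(e_i)\nabla_{e_i}v$, the Cauchy--Schwarz inequality gives
\[
 \frac{|\nabla_{e_1}v|^2}{m-1+\delta}\le\frac{|Dv|^2}{\delta}+\sum_{i\ge2}|\nabla_{e_i}v|^2.
\]
Adding $|\nabla_{e_1}v|^2$ to both sides, we get $\frac14\gamma_\delta|d|v||^2\le\delta^{-1}|Dv|^2+|\nabla v|^2$ almost everywhere. On the other hand, \eqref{eq:lich} gives
\[
 \int_M|\nabla v|^2+\frac14\int_M\bigl(\scal_g-m(m-1)\ac_F\bigr)|v|^2\le\int_M|Dv|^2.
\]
The lemma follows by combining the two inequalities.
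\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:A} will follow from a statement with a parameter $\gamma<\frac{4m}{m-1}$ and no pointwise curvature hypothesis. For related spectral obstructions, see \cite[Remark~1.5]{Liu26b} and~\cite{Liu26c,Str}.

\begin{proposition}\label{prop:main}
Let $(M,g)$ be a connected, complete, noncompact spin manifold of dimension $m\ge2$. Let $\Phi\colon M\to\sph^m$ be smooth and locally constant at infinity, with $\deg\Phi\ne0$, and put
\[
 V:=\scal_g-m(m-1)\,\ac_\Phi.
\]
Suppose that for some $0<\gamma<\frac{4m}{m-1}$,
\begin{equation}\label{eq:Q}
 Q(u):=\int_M\bigl(\gamma|du|^2+Vu^2\bigr)\ge0\qquad\text{for all }u\in C_c^\infty(M).
\end{equation}
Then $V\equiv0$.
\end{proposition}

\begin{proof}
Let $n$ be whichever of $m$ and $m+1$ is even. We claim that there is a compact set $K\subset M$ such that, for every $\varepsilon>0$, some smooth map $F\colon M\to\sph^n$ and some $v\in C_c^\infty(M,S_F)$ satisfy
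\begin{equation}\label{eq:claim}
 \ac_F\le\ac_\Phi
 \qquad\text{and}\qquad
 \int_M|Dv|^2<\varepsilon\int_K|v|^2.
\end{equation}
Put $A:=\supp(d\Phi)$ and fix a regular value $q$ of $\Phi$. Note that $\Phi^{-1}(q)\subset A$.

\medskip
\noindent\emph{Case 1: $m$ is even.}
Choose $\beta\in C_c^\infty(M)$ with $\beta=1$ near $A$. Identify $\sph^m\setminus\{q\}$ with $\R^m$ by stereographic projection, and define
\begin{equation}\label{eq:cut}
 \Psi:=\Phi\ \text{ on }A,\qquad \Psi:=\beta\cdot\Phi\ \text{ outside }A.
\end{equation}
This map is smooth, agrees with $\Phi$ near $A$, and is constant outside $\supp\beta$. It omits $q$ outside $A$, so $\deg\Psi=\deg\Phi$. Outside $A$, the differential $d\Psi=d\beta\otimes\Phi$ has rank at most one, so $\ac_\Psi=\ac_\Phi$ everywhere. Lemma~\ref{lem:local} now gives \eqref{eq:claim} with $F=\Psi$ and with $K$ any compact neighborhood of $\supp\beta$.

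\medskip
\noindent\emph{Case 2: $m$ is odd.}
Choose a smooth nondecreasing function $\theta$ on $\R$ with $\theta(t)=t$ near $0$ and $\theta(t)=\pm\pi/2$ for $\pm t\ge1$. On $X:=M\times\R$, consider the suspension
\[
 \widetilde\Phi(p,t):=\bigl(\cos\theta(t)\,\Phi(p),\ \sin\theta(t)\bigr)\in\sph^{m+1}.
\]
The point $\tilde q:=(q,0)$ is a regular value, with preimage $\Phi^{-1}(q)\times\{0\}$ and signed count $\pm\deg\Phi$. Outside $\widetilde A:=A\times[-1,1]$, the map $\widetilde\Phi$ omits $\tilde q$ and has zero derivative along $M$. Apply the construction~\eqref{eq:cut} to $\widetilde\Phi$, $\widetilde A$ and $\tilde q$, with $\beta\in C_c^\infty(X)$. We obtain a map $\Psi\colon X\to\sph^{m+1}$ of nonzero degree which is constant outside $\supp\beta$. Its slices $\Psi_t:=\Psi(\cdot,t)$ satisfy $\ac_{\Psi_t}=\cos^2\theta(t)\,\ac_\Phi$ at points of $\widetilde A$, and have rank at most one elsewhere. Thus $\ac_{\Psi_t}\le\ac_\Phi$ for all $t$.

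Let $K\times I$ be a compact neighborhood of $\supp\beta$. For $r>0$, give $X$ the complete metric $g+r^2dt^2$, and put $\nu:=r^{-1}\partial_t$. The Dirac operator of $S_\Psi$ is $D_X=D+c(\nu)\nabla_\nu$, where $D$ acts on each slice as the Dirac operator of $S_{\Psi_t}$. Since the metric is a product,
\[
 D_X^2=D^2-\nabla_\nu\nabla_\nu
 +\frac1r\sum_{i=1}^mc(e_i)c(\nu)\otimes R^\Sigma(d\Psi\,e_i,\partial_t\Psi),
\]
where $e_1,\dots,e_m$ is an orthonormal frame of $M$. The last sum vanishes outside $K\times I$, and its norm is bounded by a constant $C$ independent of $r$. Let $v$ be given by Lemma~\ref{lem:local} for the compact set $K\times I$, with $1/r$ in place of $\varepsilon$. Then
\[
 \int_X|Dv|^2\le\int_X|D_Xv|^2+\frac Cr\int_{K\times I}|v|^2
 <\frac{1+C}{r}\int_{K\times\R}|v|^2.
\]
Take $r=(1+C)/\varepsilon$. By Fubini's theorem, there is $t$ such that $F=\Psi_t$ and $v(\cdot,t)$ satisfy~\eqref{eq:claim}. This proves the claim.

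\medskip
We finish with a null-sequence argument of the kind familiar for Schr\"odinger operators (cf.~\cite{PT}). Since $V$ is continuous, \eqref{eq:Q} extends to compactly supported Lipschitz functions. Fix $\delta>0$ so small that $\gamma_\delta>\gamma$. Choose $F_j$ and $v_j$ as in~\eqref{eq:claim} with $\varepsilon=1/j$, and put $u_j:=|v_j|$, normalized so that $\int_Ku_j^2=1$. By Lemma~\ref{lem:kato},
\[
 Q(u_j)+(\gamma_\delta-\gamma)\int_M|du_j|^2\le\frac4j\Bigl(1+\frac1\delta\Bigr).
\]
Both terms on the left are nonnegative, so $Q(u_j)\to0$ and $du_j\to0$ in $L^2$. On any compact connected smooth domain containing $K$, the Poincar\'e inequality shows that $u_j$ minus its mean tends to zero in $L^2$. By the normalization, $u_j$ therefore converges in $L^2_{\mathrm{loc}}$ to the constant $\kappa:=\operatorname{vol}(K)^{-1/2}>0$. For $\varphi\in C_c^\infty(M)$, the Cauchy--Schwarz inequality for the nonnegative form $Q$ gives
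\[
 \kappa\,\Bigl|\int_MV\varphi\Bigr|
 =\lim_{j\to\infty}\Bigl|\int_M\bigl(\gamma\langle du_j,d\varphi\rangle+Vu_j\varphi\bigr)\Bigr|
 \le\lim_{j\to\infty}\sqrt{Q(u_j)Q(\varphi)}=0.
\]
Hence $V\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The set $A=\supp(d\Phi)$ is compact and nonempty, while $M$ is connected and noncompact. So $A$ has a boundary point $p$. By continuity $d_p\Phi=0$, and hence $V(p)=\scal_g(p)\ge m(m-1)>0$.

Write $\lambda_1=\lambda_1(M,g)$, let $0<\gamma<\frac{4m}{m-1}$, and suppose that $\scal_g\ge-\gamma\lambda_1$ on $M$. We have $V\ge0$ on $A$ and $V=\scal_g$ outside $A$, so $V\ge-\gamma\lambda_1$ everywhere. Then \eqref{eq:Q} holds by the definition of $\lambda_1$, and Proposition~\ref{prop:main} contradicts $V(p)>0$. Therefore
\[
 \inf_M\scal_g<-\gamma\lambda_1\qquad\text{for all }0<\gamma<\frac{4m}{m-1}.
\]
This gives~(1), and (2) follows by letting $\gamma\to\frac{4m}{m-1}$.
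\end{proof}

\section{Sharpness}\label{sec:sharp}

As in~\cite{Liu26a}, we insert a thin band of positive scalar curvature into a warped product over a torus. The unperturbed metric below appears in~\cite{Liu26b}. The computation is short if one perturbs the logarithmic derivative of the warping function.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $\ell:=m-1$ and $h_0(t):=\tanh(\ell t/2)$. Given $\eta>0$, choose a function $k\ge0$ in $C_c^\infty((0,1))$ that rises slowly and drops abruptly: $k'\le\eta$ everywhere, and $k'\le-m$ on some open interval $J$. In particular $k\le\eta$. Let $h:=h_0+k$ and $f(t):=\exp\int_0^th$. On the spin manifold $M:=\mathbf T^\ell\times\R$, consider the complete metric
\[
 g:=dt^2+L^2f(t)^2g_{\mathrm{flat}},\qquad L\ge1.
\]
Its scalar curvature is $-2\ell h'-\ell mh^2$. Since $h_0'=\frac\ell2(1-h_0^2)$, this reads
\[
 \scal_g=-\ell m+\bigl[\ell(1-h_0^2)-\ell mk(2h_0+k)\bigr]-2\ell k'.
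\]
Fix $\eta$ so small that the bracket is at least $2\ell\eta$ on $[0,1]$. Then $\scal_g\ge-\ell m$ everywhere, $\scal_g\to-\ell m$ as $|t|\to\infty$, and $\scal_g\ge\ell m$ on $\mathbf T^\ell\times J$.

Let $\Phi\colon M\to\sph^m$ be a smooth map of degree one which is constant outside a closed ball in $\mathbf T^\ell\times J$. Passing from $L=1$ to a general $L$ multiplies the norm of every $2$-vector by at least $L$. So $\Phi$ is area-decreasing for large $L$, and the hypotheses of Theorem~\ref{thm:A} hold.

The vector field $Y:=\frac\ell2h_0\,\partial_t$ satisfies
\[
 \operatorname{div}Y-|Y|^2=\frac\ell2h_0'+\frac{\ell^2}2hh_0-\frac{\ell^2}4h_0^2
 =\frac{\ell^2}4+\frac{\ell^2}2kh_0\ge\frac{\ell^2}4.
\]
For $u\in C_c^\infty(M)$ we have $0\le\int_M|\nabla u+uY|^2=\int_M|du|^2-\int_M(\operatorname{div}Y-|Y|^2)u^2$. Hence $\lambda_1(M,g)\ge\ell^2/4$. Theorem~\ref{thm:A} gives the reverse inequality.
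\end{proof}

\section{The boundary theorem}\label{sec:boundary}

We double $M$, as Liu--Liu~\cite{LL} do under an additional positivity assumption near the boundary, and we smooth the metric in the manner of Miao~\cite{Miao}. Smoothing may create negative scalar curvature in a thin collar, which Proposition~\ref{prop:main} tolerates.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} we may assume $\partial M\ne\varnothing$. Suppose that $\scal_g\ge0$. As in the proof of Theorem~\ref{thm:A}, we have $V\ge0$ on $M$ and $V\ge1$ on some closed ball $B$ in the interior. The construction~\eqref{eq:cut} does not depend on the parity of $m$. Applying it with $\beta$ supported in the interior, we make $\Phi$ equal to a single constant near $\partial M$ and at infinity, without changing $V$ or $\deg\Phi$. Extend $\Phi$ by this constant to the double $\widehat M$, which is connected, noncompact and spin.

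Write $g=dt^2+g_t$ near $\partial M$, where $t$ is the distance to the boundary, and put $\dot g_t:=\partial_tg_t$. Mean-convexity says that $\tr_{g_0}\dot g_0\le0$. The doubled metric is $dt^2+g_{|t|}$ on a collar $\partial M\times[-t_0,t_0]$, which we take disjoint from $B$ and $\supp(d\Phi)$. Fix a smooth convex function $b\ge0$ with $b(s)=|s|$ for $|s|\ge1$. For $0<\delta<t_0$, put $\rho(t):=\delta\,b(t/\delta)$ and replace $g_{|t|}$ by $g_{\rho(t)}$. This changes the metric only on $T_\delta:=\{|t|\le\delta\}$, and yields a smooth complete metric $\hat g$ on $\widehat M$. These metrics are uniformly equivalent as $\delta\to0$, and all constants below are independent of $\delta$.

On $T_\delta$ we have $0\le\rho\le\delta$, $|\rho'|\le1$, $0\le\rho''\le C_1/\delta$ and $\tr_{g_\rho}\dot g_\rho\le C_1\delta$. A metric $dt^2+G_t$ has scalar curvature $\scal_{G}-\tr_G\ddot G+\frac34|\dot G|_G^2-\frac14(\tr_G\dot G)^2$. Therefore
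\[
 \scal_{\hat g}=-\rho''\tr_{g_\rho}\dot g_\rho+O(1)\ge-C_2\quad\text{on }T_\delta.
\]
So $\widehat V:=\scal_{\hat g}-m(m-1)\ac_\Phi$ is at least $-C_2$ on $T_\delta$, at least $1$ on $B$, and nonnegative elsewhere.

Fix a compact connected smooth domain $\Omega$ containing $B$ and the collar. The one-dimensional Sobolev inequality in $t$, followed by the Poincar\'e inequality on $\Omega$, gives
\[
 \int_{T_\delta}u^2\le C_3\,\delta\int_\Omega\bigl(|du|^2+u^2\bigr)
 \le C_4\,\delta\Bigl(\int_{\widehat M}|du|^2+\int_Bu^2\Bigr)
\]
for all $u\in C_c^\infty(\widehat M)$. If $C_2C_4\delta\le1$, it follows that $\int_{\widehat M}(|du|^2+\widehat Vu^2)\ge0$. Proposition~\ref{prop:main} with $\gamma=1$ then gives $\widehat V\equiv0$, which is false on $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHW} C.~B\"ar, S.~Brendle, B.~Hanke and Y.~Wang, \emph{Scalar curvature rigidity of warped product metrics}, SIGMA \textbf{20} (2024), Paper No.~035.

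\bibitem{BC} F.~Bei and S.~Cecchini, \emph{Geometric rigidity via almost-harmonic twisted spinors}, arXiv:2606.19567.

\bibitem{CGH} D.~M.~J. Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem{Car01} G.~Carron, \emph{Un th\'eor\`eme de l'indice relatif}, Pacific J. Math. \textbf{198} (2001), 81--107.

\bibitem{CZ24} S.~Cecchini and R.~Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024), 1167--1212.

\bibitem{Dav03} H.~Davaux, \emph{An optimal inequality between scalar curvature and spectrum of the Laplacian}, Math. Ann. \textbf{327} (2003), 271--292.

\bibitem{GL83} M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

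\bibitem{HKKZ} S.~Hirsch, D.~Kazaras, M.~Khuri and Y.~Zhang, \emph{Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem}, arXiv:2301.08270.

\bibitem{LM} H.~B. Lawson, Jr. and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{LSWZ} Y.~Li, G.~Su, X.~Wang and W.~Zhang, \emph{Llarull's theorem on odd dimensional manifolds: the noncompact case}, arXiv:2404.18153.

\bibitem{LL} B.~Liu and D.~Liu, \emph{Llarull's theorem on noncompact manifolds with boundary}, arXiv:2601.12803.

\bibitem{Liu26a} D.~Liu, \emph{Sharp quantitative Llarull's theorem and scalar-curvature rigidity with boundary}, arXiv:2601.15043.

\bibitem{Liu26b} D.~Liu, \emph{A sharp inequality relating scalar curvature, bottom spectrum, and the relative $\widehat A$-cowaist on complete manifolds}, arXiv:2603.20864.

\bibitem{Liu26c} D.~Liu, \emph{Spectral Geroch conjecture and noncompact area enlargeable summands}, arXiv:2608.24853.

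\bibitem{Ll98} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem{Miao} P.~Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, \emph{A ground state alternative for singular Schr\"odinger operators}, J. Funct. Anal. \textbf{230} (2006), 65--77.

\bibitem{Shi} P.~Shi, \emph{The odd-dimensional long neck problem via spectral flow}, arXiv:2410.09809.

\bibitem{Str} D.~Stryker, \emph{A spinor proof of the classification of stable minimal surfaces in $\R^3$}, arXiv:2604.18922.

\bibitem{WX} J.~Wang and Z.~Xie, \emph{Scalar curvature rigidity of degenerate warped product spaces}, arXiv:2306.05413.

\bibitem{WZ} J.~Wang and B.~Zhu, \emph{Sharp bottom spectrum and scalar curvature rigidity}, arXiv:2408.08245.

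\bibitem{Zh20} W.~Zhang, \emph{Nonnegative scalar curvature and area decreasing maps}, SIGMA \textbf{16} (2020), Paper No.~033.

\end{thebibliography}

\end{document}
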